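\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title{Limit laws for the patterns selected by tame regularizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-differentiable regularizer selects a model, such as a support, a set of groups or a rank. When the dimension is fixed and the penalty is comparable to the noise, this model stays random as the sample grows. Its limit law is known for polyhedral penalties. For curved penalties the natural candidate, read off from the limit of the estimation error, can be wrong, and it has not been known in general whether a limit exists. We prove that it exists for every penalty or constraint that is semialgebraic or, more generally, definable in an o-minimal structure. Convexity is not required, and the true parameter may be an arbitrary singular point. Smoothness cannot replace definability: the active set of a maximum of analytic convex functions always has a limit law, while that of a maximum of three $C^\infty$ convex functions may have none.

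For convex penalties we identify the limit as a function of the limiting error and the limiting subgradient, and we show that the error alone can only overstate the reduction of dimension. This yields the full limit law of the selected rank for the nuclear norm, and of the selected groups for overlapping group penalties and isotropic total variation. Finally, in linear regression with a convex semialgebraic penalty of size $n^\gamma$, the limit law changes at only finitely many exponents $\gamma$. These are rational, and every rational number in $(1/2,1)$ occurs for some penalty.
\end{abstract}

\section{Introduction}

Consider a parameter $\theta^0\in\R^p$, a loss $L_n$ computed from $n$ observations, and a regularized estimator
\begin{equation}\label{estimator}
\hat\theta_n\in\argmin_{\theta\in\R^p}\;L_n(\theta)+f_{t_n}(\theta),\qquad t_n=n^{-1/2}.
\end{equation}
The penalty $f_t$ may take the value $+\infty$, so constraints are included. The basic case is $f_t=f/t$, which means a fixed convex function $f$ multiplied by $\sqrt n$. Other cases are SCAD, MCP, bridge and $\ell^0$ penalties, Akaike's criterion over a list of submodels, and maximum likelihood under semialgebraic restrictions.

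Besides a numerical estimate, each of these methods reports a discrete object. The Lasso reports a sign vector, the group Lasso a set of groups, and the nuclear norm a rank. In factor analysis one records whether the solution is improper. We call any map $I$ from $\R^p$ to a finite set a \emph{pattern}. With the scalings above, $I(\hat\theta_n)$ is typically not consistent, and the question is about its distribution:
\begin{quote}
For which regularizers does $I(\hat\theta_n)$ converge in distribution, and what is the limit?
\end{quote}

The classical theory describes the error $\hat u_n=\sqrt n(\hat\theta_n-\theta^0)$. For a convex penalty $\sqrt n f$, the argument of Knight and Fu \cite{KF} gives $\hat u_n\overset{d}{\to}\hat u$, where
\begin{equation}\label{KF}
\hat u=\argmin_u\;\tfrac12u^TCu-u^TW+f'(\theta^0;u).
\end{equation}
Here $C$ is the limiting Hessian, $W$ is the limiting score, and $f'(\theta^0;\cdot)$ is the directional derivative. For constraints, analogous results involve the tangent cone \cite{Chernoff,Geyer,Shapiro,Drton}. None of this answers the question, since $\hat u$ typically lies on a discontinuity of the pattern with positive probability.

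Limits of the sign probabilities of the Lasso appear in \cite{Bolasso}. The closest general results are due to Hejn\'y, Wallin, Bogdan and Kos \cite{HWBK}. They prove convergence of the pattern in the linear model when $f$ is a polyhedral function plus a differentiable one, and \cite{HWB} extends this to general losses. In that class the limit is the pattern of $\theta^0+\varepsilon\hat u$ for small $\varepsilon$. The first paper also shows that this rule fails for $\max\{\theta_1^2,\theta_2\}$, and notes that in this example convergence is restored by letting the pattern move with $n$.

Beyond polyhedral penalties, the results we know concern special events or special penalties. Bach \cite{BachGroup,BachTrace} studies the probability of the true pattern for the group Lasso and the nuclear norm. Choudhury, Das and Chatterjee \cite{CDC} obtain the joint limit of the singular values under the nuclear norm, which does not by itself determine the law of the rank. For stronger penalization, the true pattern is recovered under an irrepresentability condition \cite{VPF}. Without that condition, the selected stratum is known to lie between two explicit strata for mirror-stratifiable penalties \cite{FGMP}, but the probabilities of the intermediate strata are not determined there. Among non-convex problems, Evans \cite{Evans} exhibits many pairs of models with the same tangent cone, between which first-order theory predicts only a tie.

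We answer the question for all regularizers that are \emph{tame} in the following sense.

\begin{definition}
An \emph{o-minimal structure} is a family of subsets of the spaces $\R^m$, $m\geq1$, that contains the semialgebraic sets, is closed under Boolean operations, products and coordinate projections, and whose subsets of $\R$ are finite unions of points and intervals. Its members are called \emph{definable}. A function is definable if its graph is, and a pattern is definable if its level sets are.
\end{definition}

One such structure is fixed throughout. The reader may take it to be the semialgebraic sets. A larger one contains the exponential function and all analytic functions restricted to compact boxes \cite{DMM}.

Our main result is that every definable pattern of a definable regularizer converges in distribution, jointly with the error (Theorem~\ref{main}, Corollary~\ref{patterns}). Appendix~\ref{smooth} shows that this fails for penalties built from $C^\infty$ pieces. For convex penalties, Theorem~\ref{primal dual} gives the limit through the proximal map, and Theorem~\ref{dimension} compares it with the prediction of \eqref{KF}. Theorem~\ref{scaling} treats all polynomial penalty scalings in the linear model. Section~\ref{examples} works out the limit for specific methods. Auxiliary proofs are in Appendix~\ref{proofs}.

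\section{Local expansion of the criterion}

Let $B_r$ be the closed ball of radius $r$ about the origin, and put $\|u\|_C^2=u^TCu$. We write the loss and the penalty in the local coordinate $u$:
\begin{align}
L_n(\theta^0+t_nu)-L_n(\theta^0)&=\tfrac12u^TCu-u^TW_n+R_n(u),\label{expansion}\\
g_t(u)&=f_t(\theta^0+tu)-f_t(\theta^0).\nonumber
\end{align}
The estimator is any measurable minimizer in \eqref{estimator}.

\begin{assumptionA}\leavevmode
\begin{enumerate}
\item[i)] The map $(t,\theta)\mapsto f_t(\theta)$ is definable on $(0,1)\times\R^p$. Each $f_t$ is lower semicontinuous and finite at $\theta^0$, and $g_t(u)\geq-\kappa(1+\|u\|)$ for some constant $\kappa$ and all $t,u$.
\item[ii)] $C$ is positive definite, and $W_n\overset{d}{\to}W$, where $W$ has a Lebesgue density. For every $r$, the Lipschitz constant of $R_n$ on $B_r$ tends to zero in probability.
\item[iii)] $\hat u_n=O_P(1)$.
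\item[iv)] Either every $f_t$ is convex, or, for every $r$, the function $R_n(u)-\frac12u^TCu$ is concave on $B_r$ with probability tending to one.
\end{enumerate}
\end{assumptionA}

The lower bound in i) holds for $f_t=f/t$ whenever $f$ is convex and has a subgradient at $\theta^0$. It also holds for constraints satisfied by $\theta^0$, and for bounded penalties such as the $\ell^0$ and rank penalties. SCAD and MCP with threshold $\lambda/\sqrt n$ have the form $f_t(\theta)=\sum_j\pi_\lambda(\theta_j/t)$ with $\pi_\lambda$ bounded, so they are covered. So is the bridge penalty $\lambda\sum_j|\theta_j/t|^q$ with $0<q<1$. The law of $W$ need not be centered, which allows local alternatives.

The Lipschitz condition in ii) is the one used in \cite{HWB} for polyhedral penalties. Conditions ii)--iv) are automatic in the two standard situations.

\begin{proposition}\label{verification}
Assume i), let $C$ be positive definite, and let $W_n\overset{d}{\to}W$, where $W$ has a density. Then Assumption A holds in each of the following cases.
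\begin{enumerate}
\item[a)] $L_n$ and $f_t$ are convex, and $R_n(u)\to0$ in probability for each fixed $u$.
\item[b)] $\hat\theta_n$ is consistent, $L_n$ is $C^2$ near $\theta^0$, $W_n=-\nabla L_n(\theta^0)/\sqrt n$, and
\[
\sup_{\|\theta-\theta^0\|\leq\delta_n}\big\|n^{-1}\nabla^2L_n(\theta)-C\big\|\overset{P}{\longrightarrow}0\qquad\text{for every }\delta_n\to0.
\]
\end{enumerate}
\end{proposition}

Case a) includes least squares, generalized linear models, and Huber and quantile regression under their usual conditions. Case b) includes regular likelihoods with non-convex penalties.

The comparison problem keeps the exact penalty and drops only the remainder of the loss:
\begin{equation}\label{comparison}
V_{t,w}(u)=\tfrac12u^TCu-u^Tw+g_t(u).
\end{equation}
By i), $V_{t,w}$ has minimizers. Comparison with $V_{t,w}(0)=0$ shows that all of them satisfy
\begin{equation}\label{bound}
\|u\|\leq a(1+\|w\|),
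\end{equation}
where $a$ depends only on $C$ and $\kappa$. Each minimizer is a subgradient at $w$ of the finite convex function $w\mapsto-\min V_{t,w}$. Such a function is differentiable almost everywhere, so for each $t$ the minimizer is unique for almost every $w$. We denote it by $u_t(w)$ whenever it is unique.

\section{Pattern and proximal map}

The pattern of $\hat\theta_n$ can be changed by arbitrarily small perturbations of $\hat u_n$, so an approximate formula for $\hat u_n$ is of no use. Instead we write $\hat u_n$ \emph{exactly} as a deterministic proximal map applied to a random vector whose limit has a density. The remainder $R_n$ then perturbs only the argument of this map. The use of a primal plus a dual variable as the argument goes back to Minty \cite{Minty}. Definability shows that the pattern is a stable function of this argument.

\subsection{Limits of definable families}

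We use the following facts from \cite[Chapters 3, 4 and 7]{vdD}.
\begin{enumerate}
\item[(D1)] Sets described by first-order formulas in definable sets are definable. In particular this holds for closures, sets of minimizers, derivatives and limits. The dimension of the fibers of a definable set is a definable function.
\item[(D2)] Given finitely many definable sets and a definable function, the space can be partitioned into finitely many $C^1$ cells, compatible with the sets, such that the function is $C^1$ on each cell in its domain. A cell is either open or of lower dimension. A definable subset of $\R^m$ with empty interior has dimension less than $m$ and is Lebesgue null.
\item[(D3)] If $A$ is definable and non-empty, then $\dim(\overline A\setminus A)<\dim A$.
\item[(D4)] If $A\subset\R^p\times\R^m$ is definable, then the set of $w\in\R^p$ with an infinite fiber $A_w$ is empty or has dimension at most $\dim A-1$.
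\end{enumerate}

The next lemma is a generic continuity statement of a kind familiar in tame geometry; see \cite{DP,DIL,Schechtman} for relatives. We prove it in Appendix~\ref{proofs}.

\begin{lemma}\label{tame}
Let $D\subset(0,1)\times\R^p$ be a definable set whose complement in $(0,1)\times\R^p$ has empty interior. Let $F:D\to\R^m$ be definable and bounded on bounded sets. Then there are a closed definable null set $N\subset\R^p$ and a continuous definable map $F_0$ on $\R^p\setminus N$ with the following property. For every $w\notin N$, all points $(t,w')$ with $t>0$ that are close enough to $(0,w)$ belong to $D$, and
\[
F(t,w')\longrightarrow F_0(w)\qquad\text{as }(t,w')\to(0,w).
\]
\end{lemma}

\subsection{Weak pattern convergence}

We state the result for any bounded definable statistic. Patterns are the case of finitely many values.

\begin{theorem}\label{main}
Let Assumption A hold, and let $T:(0,1)\times\R^p\to\R^m$ be bounded and definable. Outside a closed null set $N$, the limits
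\[
u_0(w)=\lim_{t\downarrow0}u_t(w),\qquad T_0(w)=\lim_{t\downarrow0}T\big(t,\theta^0+t\,u_t(w)\big)
\]
exist and are continuous in $w$. With $u_0$ and $T_0$ set to zero on $N$,
\begin{equation}\label{representation}
\hat u_n=u_0(W_n)+o_P(1),\qquad T(t_n,\hat\theta_n)=T_0(W_n)+o_P(1).
\end{equation}
Consequently $\big(\hat u_n,T(t_n,\hat\theta_n)\big)\overset{d}{\to}\big(u_0(W),T_0(W)\big)$.
\end{theorem}

\begin{proof}
Abbreviate $\widetilde T(t,u)=T(t,\theta^0+tu)$.

\medskip\noindent\emph{Step 1: the comparison problem.}
The set of $(t,w)$ for which $u_t(w)$ is defined is definable. Its complement has null sections, and therefore has empty interior. By \eqref{bound}, Lemma~\ref{tame} applies to $(t,w)\mapsto(u_t(w),\widetilde T(t,u_t(w)))$. This gives $N$, $u_0$ and $T_0$.

Adding the inequalities that express optimality at $w$ and at $w'$ gives $(w-w')^T(u_t(w)-u_t(w'))\geq0$. The same then holds for $u_0$. Hence the map
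\[
Y(w)=w+Cu_0(w),\qquad w\notin N,
\]
is continuous and satisfies
\begin{equation}\label{expanding}
\|Y(w)-Y(w')\|_{C^{-1}}\geq\|w-w'\|_{C^{-1}}.
\end{equation}
Thus $Y$ has a Lipschitz inverse on its range, and preimages of null sets under $Y$ are null.

\medskip\noindent\emph{Step 2: a proximal map with doubled curvature.}
For $r>0$ let
\[
\Pi^r_t(y)=\argmin_{u\in B_r}\;u^TCu-u^Ty+g_t(u).
\]
As for \eqref{comparison}, this set is non-empty, and for each $t$ it is a single point for almost every $y$. Apply Lemma~\ref{tame} to $F^r(t,y)=\widetilde T(t,\Pi_t^r(y))$, defined where $\Pi_t^r(y)$ is a single point. Call the exceptional set $E_r$ and the limit $F_0^r$. By Step 1, the set $N_r=N\cup Y^{-1}(E_r)$ is closed and null.

Let $w\notin N_r$ and $a(1+\|w\|)\leq r$. The point $u_t(w)\in B_r$ minimizes both $V_{t,w}$ and $\frac12\|\cdot-u_t(w)\|_C^2$. It therefore minimizes their sum, which means that $u_t(w)\in\Pi_t^r(w+Cu_t(w))$. Letting $t\downarrow0$ gives
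\begin{equation}\label{same limit}
F_0^r(Y(w))=T_0(w).
\end{equation}

\medskip\noindent\emph{Step 3: a deterministic statement.}
Let $w\notin N_r$ and $a(2+\|w\|)\leq r$. Let $s_j\downarrow0$, $w_j\to w$ and $\varepsilon_j\to0$. Suppose that $x_j$ is an interior point of $B_r$ that minimizes $V_{s_j,w_j}+S_j$ over $B_r$, where $S_j$ is $\varepsilon_j$-Lipschitz on $B_r$. Suppose also that $g_{s_j}$ is convex, or that $S_j-\frac12\|\cdot\|_C^2$ is concave on $B_r$. We claim that
\begin{equation}\label{claim}
x_j\to u_0(w),\qquad\widetilde T(s_j,x_j)\to T_0(w).
\end{equation}

Take $w'\notin N$ with $\|w'-w\|\leq1$. For large $j$ the point $x_j'=u_{s_j}(w')$ is defined, and it lies in $B_r$ by \eqref{bound}. We have
\[
V_{s_j,w_j}(x_j)\leq V_{s_j,w_j}(x_j')+2r\varepsilon_j,\qquad V_{s_j,w'}(x_j')\leq V_{s_j,w'}(x_j),
\]
and all these values are finite. Adding them gives $(w'-w_j)^T(x_j-x_j')\leq2r\varepsilon_j$. So every cluster point $\bar x$ of $(x_j)$ satisfies $(w'-w)^T(\bar x-u_0(w'))\leq0$. Put $w'=w+\delta e$, divide by $\delta$ and let $\delta\downarrow0$. Since $u_0$ is continuous at $w$, we get $e^T(\bar x-u_0(w))\leq0$ for every $e$. This proves the first limit in \eqref{claim}.

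Next we find $\rho_j$ with $\|\rho_j\|\leq\varepsilon_j$ such that
\begin{equation}\label{tilt}
V_{s_j,w_j}(u)+\rho_j^T(u-x_j)+\tfrac12\|u-x_j\|_C^2\geq V_{s_j,w_j}(x_j)\qquad\text{for all }u\in B_r.
\end{equation}
Suppose first that $g_{s_j}$ is convex. The convex function $V_{s_j,w_j}+\varepsilon_j\|\cdot-x_j\|$ has a local, hence global, minimum at $x_j$. By the sum rule \cite[Theorem 23.8]{Rockafellar}, $V_{s_j,w_j}$ has a subgradient $-\rho_j$ at $x_j$ of norm at most $\varepsilon_j$. This gives \eqref{tilt}.

In the other case, let $\rho_j$ be a supergradient at $x_j$ of the concave function $S_j-\frac12\|\cdot-x_j\|_C^2$. Then
\[
S_j(u)-S_j(x_j)\leq\rho_j^T(u-x_j)+\tfrac12\|u-x_j\|_C^2\qquad\text{on }B_r.
\]
Together with the optimality of $x_j$, this gives \eqref{tilt}. Taking $u=x_j-\delta\rho_j$ with $\delta\downarrow0$ and using the Lipschitz bound shows that $\|\rho_j\|\leq\varepsilon_j$.

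Expanding the square in \eqref{tilt} gives the exact relation
\[
x_j\in\Pi^r_{s_j}(y_j),\qquad y_j=w_j+Cx_j-\rho_j.
\]
Now $y_j\to Y(w)\notin E_r$. By Lemma~\ref{tame}, $\Pi^r_{s_j}(y_j)$ is a single point for large $j$, and
\[
\widetilde T(s_j,x_j)=F^r(s_j,y_j)\longrightarrow F_0^r(Y(w)).
\]
By \eqref{same limit}, this is the second limit in \eqref{claim}.

\medskip\noindent\emph{Step 4: probability.}
Fix $\eta>0$. Choose $b$ with $\PP[\|W\|<b]>1-\eta$. Then choose $r\geq a(2+b)$ with $\limsup_n\PP[\|\hat u_n\|\geq r]<\eta$. The open set $\{\|w\|<b\}\setminus N_r$ has $W$-probability above $1-\eta$, so it contains a compact set $K$ whose interior has probability above $1-\eta$. By the Portmanteau theorem, $\liminf_n\PP[W_n\in K]>1-\eta$. By ii), there are constants $\varepsilon_n\to0$ such that $R_n$ is $\varepsilon_n$-Lipschitz on $B_r$ with probability tending to one.

Let $\Omega_n$ be the event that $W_n\in K$, that $\|\hat u_n\|<r$, that this Lipschitz bound holds, and that the alternative in iv) holds on $B_r$. Then $\liminf_n\PP[\Omega_n]\geq1-2\eta$. On $\Omega_n$, the point $\hat u_n$ minimizes $V_{t_n,W_n}+R_n$ over $B_r$. For all large $n$, everywhere on $\Omega_n$,
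\[
\|\hat u_n-u_0(W_n)\|+\|T(t_n,\hat\theta_n)-T_0(W_n)\|<\eta .
\]
Otherwise we could choose outcomes violating this along a subsequence, with $W_n\to w\in K$. That would contradict \eqref{claim} and the continuity of $u_0$ and $T_0$ at $w$. This proves \eqref{representation}. The last assertion follows from the continuous mapping theorem, since $\PP[W\in N]=0$.
\end{proof}

\begin{corollary}\label{patterns}
Let Assumption A hold, and let $I$ be a definable pattern. Outside a closed null set, $I(\theta^0+tu_t(w))$ equals a value $I_0(w)$ for all small $t$, and $I_0$ is locally constant. Moreover,
\[
\PP\big[I(\hat\theta_n)=I_0(W_n)\big]\to1,\qquad\PP\big[I(\hat\theta_n)=\mathfrak p\big]\to\PP\big[I_0(W)=\mathfrak p\big]\quad\text{for every }\mathfrak p.
\]
If the last probability is positive, the conditional law of $\hat u_n$ given $I(\hat\theta_n)=\mathfrak p$ converges to that of $u_0(W)$ given $I_0(W)=\mathfrak p$.
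\end{corollary}

\begin{proof}
Label the patterns by integers and apply Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{local}
Apart from iii), the proof uses the criterion only on the balls $B_r$. It is therefore enough that the penalty and the pattern agree near $\theta^0$ with ones to which the theorem applies.

For instance, let $f$ be a maximum of finitely many real-analytic convex functions. Setting $f=+\infty$ outside a compact box around $\theta^0$ makes it definable in the structure of \cite{DMM}. So, under ii) and iii), the set of pieces active at $\hat\theta_n$ converges in distribution.

For a convex penalty $\lambda_nf$ it is also enough that $\lambda_n/\sqrt n\to\lambda>0$. Dividing the criterion by $\lambda_n/(\lambda\sqrt n)$ changes $R_n$ by a term whose Lipschitz constant on $B_r$ tends to zero in probability.
\end{remark}

\subsection{The limiting pattern of a convex penalty}

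In this subsection and the next, $f:\R^p\to\R$ is convex and definable, $f_t=f/t$, and Assumption A holds. We write
\[
h=f'(\theta^0;\cdot),\qquad\Prox_f(x)=\argmin_\xi\;\tfrac12\|\xi-x\|^2+f(\xi).
\]
The functions $g_t$ converge to $h$ uniformly on compact sets. Hence $u_0(W)$ is almost surely the minimizer $\hat u$ in \eqref{KF}. Its optimality condition provides the \emph{limiting subgradient}
\[
\hat v=W-C\hat u\in\partial h(\hat u)\subset\partial f(\theta^0).
\]
This is the information that must be added to $\hat u$ in order to recover the pattern.

\begin{theorem}\label{primal dual}
Let $I$ be a definable pattern. Outside a closed null set, the limit
\begin{equation}\label{J}
J(z)=\lim_{t\downarrow0}I\big(\Prox_{tf}(\theta^0+tz)\big)
\end{equation}
exists and is locally constant. The vector $\hat u+\hat v$ has a density, $\hat u=\Prox_h(\hat u+\hat v)$, and
\[
\big(\hat u_n,I(\hat\theta_n)\big)\overset{d}{\longrightarrow}\big(\hat u,J(\hat u+\hat v)\big).
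\]
\end{theorem}

The map $J$ depends only on $f$, $I$ and $\theta^0$. The loss and the noise enter only through the law of $\hat u+\hat v$.

\begin{proof}
Put $P_t=\Prox_{g_t}$ and $P_0=\Prox_h$. A change of variables gives $\Prox_{tf}(\theta^0+tz)=\theta^0+tP_t(z)$. Apply Lemma~\ref{tame} to $(t,z)\mapsto I(\theta^0+tP_t(z))$. This gives $J$ and an exceptional null set $E$.

Let $u(w)$ be the minimizer in \eqref{KF} for $W=w$, and let $z(w)=u(w)+w-Cu(w)$. The condition $w-Cu(w)\in\partial h(u(w))$ says that $u(w)=P_0(z(w))$. Hence
\begin{equation}\label{inverse}
w=z+(C-\mathbb I)P_0(z)\qquad\text{for }z=z(w).
\end{equation}
The right side is a Lipschitz function of $z$. So preimages of null sets under $w\mapsto z(w)$ are null, and $z(W)=\hat u+\hat v$ has a density.

In the same way, $u_t(w)=P_t(z_t)$ with $z_t=u_t(w)+w-Cu_t(w)$, and $z_t\to z(w)$. If $z(w)\notin E$, Lemma~\ref{tame} gives $I(\theta^0+tu_t(w))=J(z(w))$ for small $t$. Thus $I_0(w)=J(z(w))$ for almost every $w$, and Corollary~\ref{patterns} finishes the proof.
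\end{proof}

\subsection{Dimension reduction}

Every convex penalty has an intrinsic pattern, the number $d(\theta)=\dim\partial f(\theta)$. It counts the directions in which the penalty has a kink at $\theta$; for the Lasso it is the number of zeros. The limiting problem \eqref{KF} predicts the value $\dim\partial h(\hat u)$. This prediction can err in only one direction.

\begin{theorem}\label{dimension}
The pair $(\hat u_n,d(\hat\theta_n))$ converges in distribution to a pair $(\hat u,d_\infty)$ that satisfies
\[
d_\infty\leq\dim\partial h(\hat u)\qquad\text{almost surely}.
\]
The inequality can be strict with positive probability.
\end{theorem}

\begin{proof}
The pattern $d$ is definable by (D1). By Theorem~\ref{primal dual}, it suffices to prove that for almost every $z$ and all small $t$, depending on $z$,
\[
d(\theta^0+tP_t(z))\leq\dim\partial h(P_0(z)).
\]

By (D2), the map $(t,z)\mapsto P_t(z)$ is $C^1$ on an open dense definable set. Its Jacobian $DP_t(z)$ in $z$ has norm at most one. Lemma~\ref{tame} shows that, outside a closed null set, $DP_t$ converges locally uniformly to a continuous definable map $A$. Since $P_t\to P_0$ pointwise, $P_0$ is $C^1$ there, with $DP_0=A$. By (D2), we may enlarge the null set so that $\rank A$ is locally constant outside it. Fix $z$ outside this set.

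The fiber of $P_t$ through $z$ is the convex set $P_t(z)+\partial f(\theta^0+tP_t(z))$. The map $P_t$ is constant on each segment that joins $z$ to a point of this fiber. So the directions of the fiber lie in the kernel of $DP_t(z)$. The rank is lower semicontinuous, and therefore
\[
d(\theta^0+tP_t(z))\leq p-\rank DP_t(z)\leq p-\rank A(z)\qquad\text{for small }t.
\]
By the constant rank theorem, the fiber of $P_0$ through $z$ is, near $z$, a manifold of dimension $p-\rank A(z)$. This fiber is the convex set $P_0(z)+\partial h(P_0(z))$, whose dimension is the same near each of its points. Hence $p-\rank A(z)=\dim\partial h(P_0(z))$. Example~\ref{phantom} shows that the inequality can be strict.
\end{proof}

\subsection{Penalty scaling}

We now let the size of the penalty vary. Consider the linear model $y=X\theta^0+\varepsilon$ and the estimator
\[
\hat\theta_n\in\argmin_\theta\;\tfrac12\|y-X\theta\|^2+\lambda_nf(\theta),
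\]
with deterministic $\lambda_n>0$. Put $C_n=X^TX/n$ and $W_n=X^T\varepsilon/\sqrt n$. Assume that $\sqrt n(C_n-C)=O_P(1)$ with $C$ positive definite, and that $W_n\overset{d}{\to}W$, where $W$ has a density. No irrepresentability condition is imposed.

\begin{theorem}\label{scaling}
Let $f:\R^p\to\R$ be convex and semialgebraic, and let $I$ be a semialgebraic pattern. There is a finite set $\Gamma\subset(0,1)$ of rational numbers, depending on $f$, $I$, $C$ and $\theta^0$, with the following properties.
\begin{enumerate}
\item[a)] For each component $\Delta$ of $(0,1)\setminus\Gamma$ there is a map $I_\Delta$, locally constant outside a closed null set, such that
\[
\PP[I(\hat\theta_n)=I_\Delta(W_n)]\to1\qquad\text{whenever }\log\lambda_n/\log n\to\gamma\in\Delta.
\]
In particular, all these sequences give the same limit law.
\item[b)] If $\gamma\in\Gamma$ and $\lambda_n=\lambda n^\gamma$, then $I(\hat\theta_n)$ converges in distribution to a law that may depend on $\lambda$.
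\end{enumerate}
For every rational $\gamma\in(1/2,1)$ there is an example in which the limit law changes at $\gamma$.
\end{theorem}

\begin{proof}
Put $\tau_n=\lambda_n/n$, which tends to zero, and fix $v\in\partial f(\theta^0)$. Comparing the criterion at $\hat\theta_n$ and at $\theta^0$ gives
\[
\tfrac12(\hat\theta_n-\theta^0)^TC_n(\hat\theta_n-\theta^0)\leq\|t_nW_n-\tau_nv\|\,\|\hat\theta_n-\theta^0\|.
\]
So $\hat\theta_n$ is consistent. Define the semialgebraic map
\begin{equation}\label{Theta}
\Theta(t,\tau,w)=\argmin_\theta\;\tfrac12\|\theta-\theta^0\|_C^2-t\,w^T\theta+\tau f(\theta).
\end{equation}
The optimality condition for $\hat\theta_n$ is $0\in C_n(\hat\theta_n-\theta^0)-t_nW_n+\tau_n\partial f(\hat\theta_n)$. It is equivalent to
\[
\hat\theta_n=\Theta(t_n,\tau_n,\widetilde W_n),\qquad\widetilde W_n=W_n-\sqrt n(C_n-C)(\hat\theta_n-\theta^0).
\]
By consistency, $\widetilde W_n=W_n+o_P(1)$.

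The level sets of $I\circ\Theta$ are semialgebraic. Hence $I(\Theta(t,\tau,w))$ is determined by the signs of finitely many non-zero polynomials
\[
q(t,\tau,w)=\sum_{i,j}c^q_{ij}(w)\,t^i\tau^j.
\]
We keep only the terms whose coefficient is not the zero polynomial, and we let $N$ be the union of the zero sets of these coefficients. Let $\Gamma$ be the set of $\gamma\in(0,1)$ at which two distinct terms of one polynomial $q$ have the same value of $i/2+j(1-\gamma)$. This set is finite and consists of rational numbers.

Suppose that $\log\lambda_n/\log n\to\gamma\in\Delta$. Then $t_n^i\tau_n^j=n^{-i/2-j(1-\gamma)+o(1)}$. In each $q$ one monomial therefore dominates all the others, and it is the same monomial for all $\gamma\in\Delta$. If $w_n\to w\notin N$, then $q(t_n,\tau_n,w_n)$ eventually has the sign of the dominant coefficient at $w$. Thus $I(\Theta(t_n,\tau_n,w_n))$ eventually equals a value $I_\Delta(w)$, which is locally constant off $N$. The compactness argument in Step 4 of the proof of Theorem~\ref{main} gives a).

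In case b), $\tau_n=\lambda t_n^{2(1-\gamma)}$ with a rational exponent. Apply Lemma~\ref{tame} to the semialgebraic map $(t,w)\mapsto I(\Theta(t,\lambda t^{2(1-\gamma)},w))$, and conclude in the same way. The last assertion is Example~\ref{exponent}.
\end{proof}

\section{Examples}\label{examples}

In Sections~\ref{groups}--\ref{curved} the penalty is $\sqrt n f$, and conditions ii) and iii) of Assumption A are in force.

\subsection{Group penalties and total variation}\label{groups}

The error alone determines the pattern when the non-smooth part of the penalty is locally homogeneous.

\begin{proposition}\label{conic}
Suppose that, for small $x$,
\[
f(\theta^0+x)=\varphi(x)+h_0(x),\qquad I(\theta^0+x)=I^*(x).
\]
Here $\varphi$ is $C^1$, the function $h_0$ is finite, convex, positively homogeneous and definable, and $I^*$ is a definable pattern invariant under positive scaling. Then $(\hat u_n,I(\hat\theta_n))\overset{d}{\to}(\hat u,I^*(\hat u))$, with $\hat u$ given by \eqref{KF}.
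\end{proposition}

\begin{proof}
The function $(\varphi(t_nu)-\varphi(0))/t_n$ equals $\nabla\varphi(0)^Tu$ plus a term whose Lipschitz constant on $B_r$ tends to zero. Move it into $W_n$ and $R_n$. By Remark~\ref{local}, Corollary~\ref{patterns} applies with $g_t=h_0$. Then $u_t=u_0$ for every $t$, and so $I_0=I^*\circ u_0$.
\end{proof}

This contains the convergence of $I(\hat\theta_n)$ for polyhedral penalties proved in \cite{HWBK,HWB}. It also covers
\[
f(\theta)=\sum_j\|A_j\theta\|_2,\qquad I(\theta)=\{j:A_j\theta=0\},
\]
for arbitrary matrices $A_j$. The group Lasso with overlapping groups and isotropic total variation on a grid are of this form. Taking for $h_0$ the sum of the terms with $A_j\theta^0=0$, we obtain
\[
I(\hat\theta_n)\overset{d}{\longrightarrow}\{j:A_j\theta^0=0\text{ and }A_j\hat u=0\}.
\]
No linear independence of the $A_j$ is needed.

\subsection{Nuclear norm}

Let $\theta$ be a $p_1\times p_2$ matrix, and let $f=\lambda\|\cdot\|_*$ with $\lambda>0$. Suppose that $\theta^0$ has rank $r_0<\min(p_1,p_2)$ and thin singular value decomposition $UDV^T$. Let $U_\perp$ and $V_\perp$ complete $U$ and $V$ to orthogonal matrices. By \cite{Watson},
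\[
h(u)=\lambda\operatorname{tr}(U^TuV)+\lambda\|U_\perp^TuV_\perp\|_* .
\]

\begin{proposition}
We have $\rank\hat\theta_n\overset{d}{\to}r_0+\rank(U_\perp^T\hat uV_\perp)$. If $W$ has a positive density, every rank from $r_0$ to $\min(p_1,p_2)$ has positive limiting probability.
\end{proposition}

\begin{proof}
The map $\Prox_{tf}$ soft-thresholds singular values at level $t\lambda$ \cite{CCS}. So the rank of $\Prox_{tf}(\theta^0+tz)$ is the number of singular values of $\theta^0+tz$ above $t\lambda$. Write $\theta^0+tz$ in the bases $(U,U_\perp)$ and $(V,V_\perp)$. Block elimination, by left and right factors of the form $\mathbb I+O(t)$, reduces it to
\[
\operatorname{diag}\big(D+O(t),\;t\,U_\perp^TzV_\perp+O(t^2)\big).
\]
These factors change each singular value by a factor $1+O(t)$. Hence, if no singular value of $U_\perp^TzV_\perp$ equals $\lambda$,
\[
J(z)=r_0+\#\{i:\sigma_i(U_\perp^TzV_\perp)>\lambda\}.
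\]
The map $\Prox_h$ soft-thresholds the block $U_\perp^TzV_\perp$ at level $\lambda$. The count above therefore equals $\rank(U_\perp^T\Prox_h(z)V_\perp)$, and Theorem~\ref{primal dual} gives the limit.

Each of the stated ranks is the value of $J$ on a non-empty open set. The map $w\mapsto z(w)$ is continuous, and it is onto, with inverse \eqref{inverse}. So the preimage of each of these sets is non-empty and open.
\end{proof}

For example, let $C=\mathbb I$, and let $W$ have independent $\mathcal N(0,\sigma^2)$ entries. The limiting excess rank is then the number of singular values above $\lambda/\sigma$ of a standard Gaussian $(p_1-r_0)\times(p_2-r_0)$ matrix.

\subsection{Curved kinks}\label{curved}

In the next two examples $p=2$, $\theta^0=0$, $C=\mathbb I$ and $W\sim\mathcal N(0,\mathbb I)$, so that $\hat u+\hat v=W$. In both, $h(u)=|u_2|$, as for a Lasso penalty on the second coordinate. The limiting error is therefore the same, but the selected patterns are different.

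\begin{example}\label{phantom}
The penalty $f(\theta)=(\theta_1^4+\theta_2^2)^{1/2}$ is convex, and it is differentiable except at the origin. We have $P_t(z)=0$ only for $z\in\partial f(0)=\{0\}\times[-1,1]$, which is a null set. Hence $d_\infty=0$ almost surely. On the other hand, $\dim\partial h(\hat u)=1$ whenever $|W_2|\leq1$. The limiting problem predicts a reduction of dimension that the estimator does not achieve.
\end{example}

\begin{example}
Let $f(\theta)=\max\{\theta_2,-\theta_2,\theta_1^2\}$, a symmetric variant of the example in \cite{HWBK}. Let $I(\theta)\subset\{1,2,3\}$ be the set of active pieces.

Fix $z$ with $z_1\neq0$ and $0<z_2<1$. Then $P_t(z)\to(z_1,0)$. So the subgradient $z-P_t(z)$ has its second coordinate in $(0,1)$ for small $t$. Away from the origin, this is possible only when exactly the pieces $1$ and $3$ are active. Thus $J(z)=\{1,3\}$. By symmetry, $J(z)=\{2,3\}$ when $-1<z_2<0$.

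On the event $|W_2|<1$ we have $\hat u=(W_1,0)$, while the limiting pattern is decided by the sign of $\hat v_2=W_2$. So the limiting pattern is not a function of $\hat u$, and the subgradient in Theorem~\ref{primal dual} cannot be omitted.
\end{example}

\subsection{Critical exponents}

\begin{example}\label{exponent}
Fix a rational $\alpha>0$. In the linear model, let $W\sim\mathcal N(0,\sigma^2C)$ and
\[
f(\theta)=|\theta_1|+|\theta_2|+\frac{|\theta_1-1|^{1+\alpha}}{1+\alpha},\qquad\theta^0=\begin{pmatrix}1\\0\end{pmatrix},\qquad C=\begin{pmatrix}1&1\\1&2\end{pmatrix}.
\]
Take $\lambda_n=\lambda n^\gamma$ with $1/2<\gamma<1$, so that $\tau\to0$ and $t/\tau\to0$ in \eqref{Theta}. A point $(1+\delta,0)$ with $\delta>-1$ is the minimizer if and only if
\[
\delta-tw_1+\tau\big(1+\sgn(\delta)|\delta|^\alpha\big)=0,\qquad|\delta-tw_2|\leq\tau.
\]
For bounded $w$, the equation gives $\delta=-\tau(1+o(1))$. The inequality then reduces to
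\[
w_2-w_1\leq\tau|\delta|^\alpha/t=(1+o(1))\,\tau^{1+\alpha}/t.
\]
Since $W_2-W_1\sim\mathcal N(0,\sigma^2)$, we obtain, with $\gamma^*=1-\frac1{2(1+\alpha)}$,
\[
\lim_{n\to\infty}\PP[\hat\theta_{n,2}=0]=
\begin{cases}
1/2,&1/2<\gamma<\gamma^*,\\
\Phi(\lambda^{1+\alpha}/\sigma),&\gamma=\gamma^*,\\
1,&\gamma^*<\gamma<1,
\end{cases}
\]
where $\Phi$ is the standard normal distribution function. As $\alpha$ ranges over the positive rationals, $\gamma^*$ ranges over all rationals in $(1/2,1)$. The exponent $3/4$, obtained for $\alpha=1$, also appears in Bach's second-order condition for the group Lasso \cite{BachGroup}.
\end{example}

\subsection{Information criteria and constrained likelihood}

Let $L_n$ be a negative log-likelihood satisfying Proposition~\ref{verification}~b). Let $\mathcal M_1,\dots,\mathcal M_m$ be closed semialgebraic submodels with complexity charges $c_1,\dots,c_m$, and suppose that at least one of them contains $\theta^0$. Minimizing $L_n+c_j$ over all $j$ and $\theta\in\mathcal M_j$ is the problem \eqref{estimator} with
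\[
f_t(\theta)=\min\{c_j:\theta\in\mathcal M_j\},\qquad\min\emptyset=+\infty.
\]
This penalty satisfies i). By Corollary~\ref{patterns}, the set of optimal indices $j$ converges in distribution, however the models touch each other and whatever their singularities at $\theta^0$.

For a single model, the same holds for the stratum that contains the constrained maximum likelihood estimator. In Gaussian factor analysis, for instance, the covariance matrices $\Lambda\Lambda^T+\Psi$ with diagonal $\Psi\geq0$ form a closed semialgebraic set. The event that the fitted matrix has no such representation with $\Psi>0$ is a semialgebraic pattern. So the probability of this Heywood case converges at every positive definite covariance matrix of the model, including the singular points.

\begin{example}
Let $\mathcal M_1=\{\theta_2=0\}$ and $\mathcal M_2=\{\theta_2=\theta_1^2\}$, with equal charges, $\theta^0=0$ and $C=\mathbb I$. The tangent cones coincide. In the local coordinate, the squared distance from $w$ to the first model is $w_2^2$. The squared distance to the second is $w_2^2-2tw_1^2w_2+O(t^2)$. Hence $I_0(w)$ selects $\mathcal M_2$ when $w_2>0$ and $\mathcal M_1$ when $w_2<0$, provided $w_1\neq0$. For centered Gaussian $W$, each model is chosen with limiting probability $1/2$.
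\end{example}

\section{Discussion}

We have shown that the model selected by a tame regularizer has a limit law. The limit is obtained by replacing the loss with its quadratic approximation and keeping the penalty exact until the end. Linearizing the penalty first is harmless for locally homogeneous penalties and for the nuclear norm. In general it loses information, which for convex penalties is restored by the limiting subgradient.

The results are pointwise in $\theta^0$ and assume a fixed dimension and a non-singular matrix $C$. We give no rate of convergence. For non-convex penalties we treat global minimizers, and we do not know whether the concavity condition in Assumption A~iv) can be removed. The local minimizer returned by a particular algorithm is a different statistic and would need its own analysis.

\begin{thebibliography}{99}\small

\bibitem{Bolasso} F. Bach. Bolasso: model consistent Lasso estimation through the bootstrap. In \emph{Proc. ICML}, 2008.

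\bibitem{BachGroup} F. Bach. Consistency of the group Lasso and multiple kernel learning. \emph{J. Mach. Learn. Res.} 9:1179--1225, 2008.

\bibitem{BachTrace} F. Bach. Consistency of trace norm minimization. \emph{J. Mach. Learn. Res.} 9:1019--1048, 2008.

\bibitem{CCS} J.-F. Cai, E. Cand\`es and Z. Shen. A singular value thresholding algorithm for matrix completion. \emph{SIAM J. Optim.} 20, 2010.

\bibitem{Chernoff} H. Chernoff. On the distribution of the likelihood ratio. \emph{Ann. Math. Statist.} 25, 1954.

\bibitem{CDC} M. Choudhury, D. Das and A. Chatterjee. Low rank matrix estimation and asymptotic theory of bootstrap. arXiv:2612.09850, 2026.

\bibitem{DP} A. Daniilidis and C. H. J. Pang. Continuity of set-valued maps revisited in the light of tame geometry. arXiv:0905.0373, 2009.

\bibitem{vdD} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

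\bibitem{DMM} L. van den Dries, A. Macintyre and D. Marker. The elementary theory of restricted analytic fields with exponentiation. \emph{Ann. of Math.} 140, 1994.

\bibitem{Drton} M. Drton. Likelihood ratio tests and singularities. \emph{Ann. Statist.} 37, 2009.

\bibitem{DIL} D. Drusvyatskiy, A. Ioffe and A. Lewis. Generic minimizing behavior in semialgebraic optimization. \emph{SIAM J. Optim.} 26, 2016.

\bibitem{Evans} R. Evans. Model selection and local geometry. \emph{Ann. Statist.} 48, 2020.

\bibitem{FGMP} J. Fadili, G. Garrigos, J. Malick and G. Peyr\'e. Model consistency for learning with mirror-stratifiable regularizers. arXiv:1803.08381, 2018.

\bibitem{Geyer} C. Geyer. On the asymptotics of constrained M-estimation. \emph{Ann. Statist.} 22, 1994.

\bibitem{HWB} I. Hejn\'y, J. Wallin and M. Bogdan. Asymptotic distribution of low-dimensional patterns induced by non-differentiable regularizers under general loss functions. arXiv:2506.12621, 2025.

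\bibitem{HWBK} I. Hejn\'y, J. Wallin, M. Bogdan and M. Kos. Unveiling low-dimensional patterns induced by convex non-differentiable regularizers. arXiv:2405.07677, 2024.

\bibitem{KF} K. Knight and W. Fu. Asymptotics for Lasso-type estimators. \emph{Ann. Statist.} 28, 2000.

\bibitem{Minty} G. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29, 1962.

\bibitem{Pollard} D. Pollard. Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory} 7, 1991.

\bibitem{Rockafellar} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Schechtman} S. Schechtman. The gradient's limit of a definable family of functions admits a variational stratification. arXiv:2402.08272, 2024.

\bibitem{Shapiro} A. Shapiro. On the asymptotics of constrained local M-estimators. \emph{Ann. Statist.} 28, 2000.

\bibitem{VPF} S. Vaiter, G. Peyr\'e and J. Fadili. Model consistency of partly smooth regularizers. \emph{IEEE Trans. Inform. Theory} 64, 2018.

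\bibitem{Watson} G. A. Watson. Characterization of the subdifferential of some matrix norms. \emph{Linear Algebra Appl.} 170, 1992.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{A penalty with smooth pieces and no limit law}\label{smooth}

Let
\[
\psi(x)=e^{-1/x^2}\sin\big(\log\log(e+x^{-2})\big),\qquad\psi(0)=0.
\]
This function is $C^\infty$, and $K=\sup|\psi''|$ is finite. The penalty
\[
f(\theta)=\max\big\{K\theta_1^2+\theta_2,\;K\theta_1^2-\theta_2,\;K\theta_1^2+\psi(\theta_1)\big\}
\]
is thus a maximum of three $C^\infty$ convex functions. It is minimized at $\theta^0=0$. Consider least squares with $X^TX=n\mathbb I$, standard Gaussian noise and penalty $\sqrt nf$. In law, $\hat\theta_n=\Prox_{t_nf}(t_nW)$ with $W\sim\mathcal N(0,\mathbb I)$, and we use the same $W$ for all $n$. We show that the probability that the third piece is active does not converge.

The proximal map is non-expansive and fixes the origin, so $\|\hat u_n\|\leq\|W\|$. Also $W-\hat u_n\in\partial f(\hat\theta_n)$. The first coordinate of any such subgradient is $2K\hat\theta_{n,1}+\mu\psi'(\hat\theta_{n,1})$ with $\mu\in[0,1]$, which tends to zero. Hence $\hat u_{n,1}\to W_1$, and $W_1\neq0$ almost surely. It follows that, almost surely,
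\[
\log\log\big(e+\hat\theta_{n,1}^{-2}\big)-\log\log n\longrightarrow0.
\]
The sequence $\log\log n$ diverges, and its increments tend to zero. So there are subsequences along which $\sin(\log\log n)$ tends to $-1$ and to $+1$.

Along the first, $\psi(\hat\theta_{n,1})<0\leq|\hat\theta_{n,2}|$ eventually. The probability that the third piece is active tends to zero.

Along the second, $\psi(\hat\theta_{n,1})>0$ eventually. If the third piece is then inactive, we have $|\hat\theta_{n,2}|>\psi(\hat\theta_{n,1})>0$, so exactly one of the first two pieces is active. This gives $W_2-\hat u_{n,2}=\sgn(\hat u_{n,2})$, and therefore $|W_2|>1$. So along this subsequence, the lower limit of the probability that the third piece is active is at least $\PP[|W_2|<1]>0$.

Thus the active set has no limit law, although $\hat u_n$ converges to the minimizer in \eqref{KF}.

\subsection{Proofs}\label{proofs}

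\begin{proof}[Proof of Lemma~\ref{tame}]
By (D2), partition $(0,1)\times\R^p$ into finitely many cells, compatible with $D$, such that $F$ is continuous on each cell contained in $D$. Every open cell lies in $D$, because the complement of $D$ has empty interior. Let $B$ be the union of the other cells, so that $\dim B\leq p$. By (D3), the set
\[
N_1=\{w:(0,w)\in\overline B\}
\]
has dimension less than $p$.

The graph $G$ of $F$ has dimension $p+1$. By (D3) again,
\[
G_0=\{(w,x):(0,w,x)\in\overline G\}
\]
has dimension at most $p$. By (D4), the set $N_2$ of those $w$ over which $G_0$ has an infinite fiber has dimension less than $p$. Let $N$ be the closure of $N_1\cup N_2$. It is closed and definable, and it is null by (D3).

Fix $w\notin N$. For small $\delta$, the connected set $Q_\delta=(0,\delta)\times\{w':\|w'-w\|<\delta\}$ does not meet $B$. So $F$ is defined, continuous and bounded on $Q_\delta$. The sets $\overline{F(Q_\delta)}$ are compact, connected and nested. Their intersection is therefore non-empty and connected. This intersection is the fiber of $G_0$ over $w$, which is finite. Hence it is a single point, and we call it $F_0(w)$.

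By compactness, the sets $\overline{F(Q_\delta)}$ shrink to this point as $\delta\downarrow0$, which is the asserted convergence. If $w'\notin N$ and $\|w'-w\|<\delta$, then $F_0(w')\in\overline{F(Q_\delta)}$. So $F_0$ is continuous. It is definable by (D1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{verification}]
a) The function $H_n(u)=\frac12u^TCu+R_n(u)$ is convex and converges pointwise in probability to $\frac12u^TCu$. The convexity lemma \cite{Pollard} states that such convergence is uniform on compact sets. Thus $\varepsilon_n=\sup_{B_{r+1}}|R_n|\to0$ in probability.

For $u\in B_r$, a unit vector $e$ and $0<\delta\leq1$, convexity gives
\[
R_n'(u;e)=H_n'(u;e)-e^TCu\leq\frac{H_n(u+\delta e)-H_n(u)}{\delta}-e^TCu\leq\frac{\delta\|C\|}{2}+\frac{2\varepsilon_n}{\delta}.
\]
Integrating along segments shows that the right side bounds the Lipschitz constant of $R_n$ on $B_r$. Letting first $n\to\infty$ and then $\delta\downarrow0$ gives ii).

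The local criterion $V_{t_n,W_n}+R_n$ is convex and vanishes at zero. Let $c>0$ be the least eigenvalue of $C$. On the sphere $\|u\|=r$ the criterion is at least
\[
\tfrac12cr^2-r\|W_n\|-\kappa(1+r)-\varepsilon_n.
\]
For large $r$ this is positive with high probability, and then all minimizers lie in $B_r$. This gives iii). Condition iv) holds by convexity of $f_t$.

b) We have $\nabla R_n(0)=0$ and $\nabla^2R_n(u)=n^{-1}\nabla^2L_n(\theta^0+t_nu)-C$. The latter tends to zero in probability, uniformly on $B_r$. This gives ii) and iv).

By consistency, there are $\delta_n\to0$ with $\PP[\|\hat\theta_n-\theta^0\|\leq\delta_n]\to1$. Taylor's formula and i) then give, with probability tending to one,
\[
0\geq V_{t_n,W_n}(\hat u_n)+R_n(\hat u_n)\geq\tfrac14\hat u_n^TC\hat u_n-\|W_n\|\,\|\hat u_n\|-\kappa(1+\|\hat u_n\|).
\]
Hence $\hat u_n=O_P(1)$.
\end{proof}

\end{document}
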